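# Total Casimir Entropy of Perfect Conductors Beyond the Dipole Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The negative Casimir interaction entropy of a perfectly conducting sphere and plate is known to be compensated by the sphere's self-entropy in the dipole, single-scattering approximation. The compensation is only marginal, so the neglected terms could reverse it. We include all multipoles and all orders of scattering. For a sphere of radius $a$ we prove that the total entropy is positive at every separation if $2\pi aT\le 1/10$, and at every temperature if the center is at least $35a$ from the plate. We also obtain a lower bound on the total entropy of perfect conductors of any shape, whose leading term is sharp. Compensation is not universal, however: it fails for every nonspherical ellipsoid in a suitable orientation.

## 1 The total-entropy puzzle

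Casimir interaction entropies can be negative for purely geometrical reasons [1–4]. Milton et al. [1] suggested that the self-entropies of the bodies make up the deficit. Their main evidence was a perfectly conducting sphere of radius $a$ centered a distance $Z$ from a perfectly conducting plate. In the dipole, single-scattering approximation, the interaction entropy tends to $-\frac4{15}(\pi aT)^3$ for $ZT\ll1$. The plate has no self-entropy [5], and that of the sphere is $+\frac4{15}(\pi aT)^3$ for $aT\ll1$ [6]. Li et al. [5] extended the argument to isotropic point particles with electric and magnetic polarizabilities obeying $\alpha+2\beta\ge0$.

Because the leading terms cancel, this does not fix the sign of the true total entropy. Nor does it apply when $Z$ is comparable to $a$. The interaction entropy has been studied beyond the dipole approximation, both numerically [3,4] and at low temperature [7]. Later work found negative self-entropies for imperfect shells and dielectric balls [8,9], but regarded the perfectly conducting case as resolved. We know of no previous proof of positivity for bodies of finite size.

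Let $S$ be the sum of the self-entropies and the interaction entropy, with the entropy of empty space subtracted. We prove the following for perfect conductors.

**A.** For a sphere and plate, $S>0$ for all $Z>a$ if $2\pi aT\le1/10$, and for all $T>0$ if $Z\ge35a$. At 300 K the first condition covers radii up to 120 nm, however narrow the gap.

**B.** For any bodies, with or without a plate, and at every temperature,
$$
S\ge\frac{8\pi^3}{45}\,\mathcal P\,T^3-\frac12(2\pi RT)^5 .\tag{1}
$$
Here $R$ is the radius of a ball containing the bodies and, if there is a plate, their images. Without a plate, $\mathcal P=\mathrm{Tr}(\boldsymbol\alpha+\boldsymbol\beta)$. With a plate normal to $z$, $\mathcal P=2(\alpha_{zz}+\beta_{xx}+\beta_{yy})$. The static polarizabilities are the exact ones of the whole configuration, including the effect of the plate. For a fixed configuration, $S$ equals the first term up to $O(T^5)$.

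**C.** Without a plate, bodies of total volume $V$ satisfy
$$
S\ge\frac{\pi^2}{5}VT^3-\frac12(2\pi RT)^5 .\tag{2}
$$
The coefficient $\pi^2/5$ cannot be increased.

**D.** Every nonspherical ellipsoid with its shortest axis normal to the plate has $S<0$, provided $Z$ is large enough and $T$ is then taken small enough.

We set $\hbar=c=k_B=1$ and use Gaussian units.

## 2 Total entropy: surface-current approach

As in Ref. [6], the bodies are smooth, closed, neutral, perfectly conducting shells, lying outside one another. We expand the tangential polarization $\mathbf J$ on them in a finite real basis. The basis consists of surface gradients and of divergence-free ("loop") currents; the latter span a space $L$ of dimension $N_L$. The perfect conductor is the limit of a complete basis, which for a sphere is the partial-wave sum. All our estimates are uniform in the basis.

Let $U[\mathbf J]=\iint\rho\rho'/|\mathbf r-\mathbf r'|$, with $\rho=-\nabla\cdot\mathbf J$, and let $\mathbf J_T(\mathbf k)$ be the transverse part of the Fourier transform of $\mathbf J$. Define the quadratic forms
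$$
E(k)[\mathbf J]=\frac1{2\pi^2}\int d\Omega_{\mathbf n}\,|\mathbf J_T(k\mathbf n)|^2,\qquad
\Lambda(\omega)=\int_0^\infty\frac{k^2E(k)\,dk}{k^2-\omega^2-i0}.\tag{3}
$$
Then $\Lambda_0=\Lambda(0)$ is the inductance matrix. The free Green's dyadic, projected on the currents, gives
$$
M(\omega)=U-\omega^2\Lambda(\omega)=X-iY,\qquad Y=\frac\pi2\omega^3E(\omega)\ge0 ,\tag{4}
$$
where $X$ and $Y$ are real for real $\omega$. The free energy is [10]
$$
F=\frac T2\sum_{m=-\infty}^\infty\ln\frac{\det M(i\zeta_m)}{\zeta_m^{2N_L}},\qquad \zeta_m=2\pi mT ,\tag{5}
$$
in which the denominator removes the static loop modes.

If a plate is present, each current is accompanied by its image and all the forms are halved. The determinant is then multiplied by $\det(1-K)$, where $K$ is the round-trip operator. Thus Eq. (5) contains both the self and the interaction terms.

Rotating to real frequencies gives, with $n=(e^{\omega/T}-1)^{-1}$,
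$$
S=\int_0^\infty d\omega\,\xi(\omega)\,\partial_Tn,\qquad \pi\xi=\Phi-\pi N_L .\tag{6}
$$
Here $\Phi$ is minus the sum of the arguments, taken in $[-\pi,0]$, of the eigenvalues of $X-iY-i0$. Since $\partial_Tn>0$, it suffices to bound $\xi$ for almost every $\omega$. The thermal moments are
$$
\int_0^\infty d\omega\,\omega^p\,\partial_Tn=(p+1)!\,\zeta(p+1)\,T^p .\tag{7}
$$

We need three tools.

*Monotonicity.* At fixed $Y$,
$$d\Phi=-\mathrm{Tr}\,[M^{-1}Y(M^{-1})^\dagger dX],$$
so increasing $X$ lowers $\xi$. This is the familiar monotonicity of the spectral shift function [11]. Sending $X$ to $+\infty$ in unwanted directions shows that we may discard currents, provided we keep all of $L$.

If $X$ is invertible and has $N_-$ negative eigenvalues, then switching on $Y$ continuously gives
$$
\Phi=\pi N_-+\mathrm{Tr}\arctan\big(Y^{1/2}X^{-1}Y^{1/2}\big).\tag{8}
$$
Suppose that $X\le X'$, where $X'$ is diagonal, negative on $L$, and positive on the remaining currents. Let $\tau_M$ and $\tau_E$ be the sums of $Y_{jj}/|X'_{jj}|$ over these two sets, respectively. We have $\arctan\lambda\ge\lambda$ for $\lambda\le0$, and $\arctan\lambda\ge\lambda-\lambda^2/4$ for $\lambda\ge0$. The positive eigenvalues of $Y^{1/2}X'^{-1}Y^{1/2}$ sum to at most $\tau_E$. Hence
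$$
\pi\xi\ge\tau_E-\tau_M-\tfrac14\tau_E^2 .\tag{9}
$$

*Causality.* The currents lie in a ball of radius $R$, so $E(k)$ is even and of exponential type $2R$. Its transform $C(s)=\int_0^\infty E(k)\cos ks\,dk$ therefore vanishes for $s>2R$, and it obeys $-\Lambda_0\le C\le\Lambda_0$. From Eq. (3),
$$
\mathrm{Re}\,\Lambda(\omega)-\Lambda_0=-\omega\int_0^{2R}C(s)\sin\omega s\,ds .\tag{10}
$$
It follows that
$$
(1-2\omega^2R^2)\Lambda_0\le\mathrm{Re}\,\Lambda\le(1+2\omega^2R^2)\Lambda_0 .\tag{11}
$$

We may also extend the integral in Eq. (10) to $s_1=j\pi/\omega$, where $j=\lceil2\omega R/\pi\rceil$. It then becomes $\int_0^\infty E(k)r(k)\,dk$, with
$$
r(k)=\omega^2\,\frac{1-\cos(\omega-k)s_1}{k^2-\omega^2}.
$$
This is nonnegative for $k>\omega$, so
$$
\mathrm{Re}\,\Lambda\ge\Lambda_0-\Delta,\qquad \Delta=\int_0^\omega E(k)\,|r(k)|\,dk .\tag{12}
$$
Moreover,
$$
\int_0^\omega|r|\,dk=\frac\omega2\int_0^{2\pi j}\frac{1-\cos s}{s}\,ds\le\omega w,\qquad w=\frac54+\frac{\omega R}3 ,\tag{13}
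$$
because the first period contributes less than $2.44$ to the $s$ integral and each further period less than 1.

*A bound at all frequencies.* Keep only $L$. Let $D$ be any form on $L$ with $0<D\le\Lambda_0$, and define
$$
b(k)=\frac{\pi}{2k^2}\mathrm{Tr}_L\,[D^{-1}E(k)] .
$$
Work in a basis with $D=1$. By Eq. (12), $-\pi\xi$ is at most the sum of the arguments of the eigenvalues of $1-\Delta+iY/\omega^2$. These have the form $1-d_j+iy_j$ with $d_j,y_j\ge0$.

Each argument $\vartheta$ is at most $y_j+\pi d_j$. This is obvious if $d_j\ge1$, and otherwise follows from $y_j=(1-d_j)\tan\vartheta\ge(1-d_j)\vartheta$. Summing over $j$ and using Eq. (13), we find
$$
\pi\xi\ge-\omega^3b(\omega)-2w\,\omega^3\sup_{k\le\omega}b(k).\tag{14}
$$

## 3 Conductors of arbitrary shape

Put $x=\omega R$. If there is a plate, $\boldsymbol\alpha$ and $\boldsymbol\beta$ refer in this section to the bodies together with their images, restricted to currents of the image symmetry. Only vertical electric and horizontal magnetic moments then survive, so $\mathrm{Tr}(\boldsymbol\alpha+\boldsymbol\beta)=\mathcal P$ in both cases.

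Consider first the loops, with $D=\Lambda_0=1$. In terms of their magnetic moments, $\boldsymbol\beta=-\sum_j\mathbf m_j\mathbf m_j$, so $b(0)=-\frac23\mathrm{Tr}\,\boldsymbol\beta$.

Let $\mathbf A$ be a transverse plane wave of unit amplitude. Bessel's inequality gives
$$\sum_j\Big|\int\mathbf J_j\cdot\mathbf A\Big|^2\le\frac1{4\pi}\int|\mathbf B|^2$$
for any divergence-free $\mathbf B$ that equals $\nabla\times\mathbf A$ in the ball. We continue $\mathbf B$ outside the ball as a potential field. For a given normal component in multipole $l$, the exterior energy is $l/(l+1)$ times the least possible interior energy. The right side is therefore at most $\frac23k^2R^3$, which gives $0\le b\le\frac43R^3$.

Bernstein's inequality [12] states that a function of exponential type $\kappa$, bounded on the real axis, obeys $\sup|f'|\le\kappa\sup|f|$ there. We apply it twice to the even function $b-\frac23R^3$ and obtain
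$$
b(\omega)\le-\tfrac23\mathrm{Tr}\,\boldsymbol\beta+\tfrac43R^5\omega^2 .\tag{15}
$$

Of the other currents we keep only those, at most three, that carry the charges induced by uniform fields. By adding loop currents we make them $\Lambda_0$-orthogonal to $L$. We then choose combinations with $\Lambda_0=1$ and $U=\mathrm{diag}(\omega_j^2)$. For these,
$$
\frac\pi2\sum_j\frac{E_{jj}(0)}{\omega_j^2}=\frac23\mathrm{Tr}\,\boldsymbol\alpha\le2R^3 ,
$$
since no conductor inside a ball is more polarizable than the ball itself.

For each of these currents, write $\mathbf J_T(k\mathbf n)=\int_{-R}^R\mathbf G(\mathbf n,s)e^{-iks}ds$, with $\mathbf G$ real. By Plancherel's theorem, $\int d\Omega\int|\mathbf G|^2ds=2\pi$. Taking the real part of the transform, and using $1-\cos\omega s\le\omega^2s^2/2$ and the Cauchy–Schwarz inequality, we get
$$
\sqrt{E_{jj}(0)}\le\sqrt{E_{jj}(\omega)}+\sqrt d,\qquad d=\frac{\omega^4R^5}{10\pi}.\tag{16}
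$$

Let $x\le3/5$ and $\sigma=(1-2x^2)\omega^2$. By Eq. (11), $X\le U-\sigma\Lambda_0$. We may therefore take $X'=-\sigma$ on $L$, and
$$
X'_{jj}=\max\{\omega_j^2-\sigma,\ \omega_j^2E_{jj}(\omega)/E_{jj}(0)\}
$$
on the other currents. When $\omega_j^2>\sigma$, Eq. (16) and the Cauchy–Schwarz inequality give
$$
\frac{E_{jj}(0)}{\omega_j^2}\le\frac{E_{jj}(\omega)}{\omega_j^2-\sigma}+\frac d\sigma .
$$
Whichever entry attains the maximum, it follows that
$$
\frac23\omega^3\mathrm{Tr}\,\boldsymbol\alpha-\frac{3x^5}{20(1-2x^2)}\le\tau_E\le2x^3,\qquad \tau_M=\frac{\omega^3b(\omega)}{1-2x^2}.
$$
Equations (9) and (15) now yield
$$
\pi\xi\ge\frac23\mathcal P\omega^3-x^5\left[\frac43+\frac{8/3+3/20}{1-2x^2}+x\right],
$$
and the bracket is less than 13.

For $x\ge3/5$, Eq. (14) gives $\pi\xi\ge-\frac{14}3x^3-\frac89x^4$, while $\frac23\mathcal P\omega^3\le2x^3$. In this range $\frac{20}3x^3+\frac89x^4<21x^5$. So, at all frequencies,
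$$
\pi\xi\ge\tfrac23\mathcal P\omega^3-21(\omega R)^5 .\tag{17}
$$
Integration with Eq. (7) gives Eq. (1).

For a fixed configuration there is a matching upper bound. Diagonalize $U$ and $\Lambda_0$ on the whole $\Lambda_0$-orthogonal complement of $L$. On surface gradients, $U$ dominates the squared Sobolev $H^{1/2}$ norm, and $\Lambda_0$ is dominated by the squared $H^{-1/2}$ norm. Hence $\omega_j^2\ge c_1j$.

The sum $\sum_jE_{jj}(k)/\omega_j^2$ is even and of exponential type $2R$. On the real axis it is at most $c_2(1+k^2)$, because $U$ controls the $L^2$ norm of the gradient part, and the loop part is controlled by the bound on $b$. The constants $c_1,c_2>0$ do not depend on the basis. In particular, this sum and $b(k)$ differ from their values at $k=0$ by $O(k^2)$.

Now use $X\ge U-(1+2x^2)\omega^2\Lambda_0$. The modes with $\omega_j^2\le2(1+2x^2)\omega^2$ are polynomially many, and each adds at most $\pi$ to $\Phi$. At small $\omega$ there are none. Applying Eq. (8) to the other modes shows that $\xi$ is polynomially bounded and that $\pi\xi\le\frac23\mathcal P\omega^3+O(\omega^5)$. Therefore
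$$
S=\frac{8\pi^3}{45}\mathcal PT^3+O(T^5),\tag{18}
$$
which completes the proof of B. For an isotropic point particle, Eq. (18) reduces to the results of Refs. [5,9].

To obtain C we use two static inequalities of a classical kind [13]; the first is Schiffer's. Let $\phi_i$ be the potential of the charges induced by a unit field along axis $i$. On and inside each body it equals $r_i$ plus a constant. With $\boldsymbol\phi=(\phi_x,\phi_y,\phi_z)$,
$$
4\pi\,\mathrm{Tr}\,\boldsymbol\alpha=\int\sum_i|\nabla\phi_i|^2\ge\int(\nabla\cdot\boldsymbol\phi)^2\ge9V .
$$
A loop current integrates to zero on each body, so $m_z=\frac12\int\mathbf J\cdot(\hat{\mathbf z}\times\boldsymbol\phi)$. The Cauchy–Schwarz inequality then gives $m_z^2\le\frac14(\alpha_{xx}+\alpha_{yy})\Lambda_0[\mathbf J]$. This means that $-\beta_{zz}\le\frac14(\alpha_{xx}+\alpha_{yy})$, and summing over the axes gives
$$
\mathrm{Tr}\,\boldsymbol\alpha+2\,\mathrm{Tr}\,\boldsymbol\beta\ge0 .\tag{19}
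$$
Hence $\mathcal P\ge\frac12\mathrm{Tr}\,\boldsymbol\alpha\ge9V/8\pi$, which proves Eq. (2). A single sphere attains this value of $\mathcal P$.

## 4 Self-entropy of a sphere

For a sphere, Eq. (5) becomes the free energy of Ref. [6],
$$
F_{\rm self}=\frac T2\sum_m\sum_{l\ge1}(2l+1)\ln\big[1-\lambda_l^2(|\zeta_m|a)\big],\qquad\lambda_l=(s_le_l)' .\tag{20}
$$
Here $s_l$ and $e_l$ are the modified Riccati–Bessel functions. We show that each $l$ contributes a positive entropy at every temperature.

Let $f_l(z)=\sqrt z\,e^{-z}I_{l+1/2}(z)$. A standard integral for the product $I_\nu K_\nu$ [14] reads
$$
s_l(x)e_l(x)=\frac12\int_0^\infty\frac{ds}{\sqrt s}\,e^{-s/2}f_l(x^2/s).
$$
Differentiating, we obtain
$$
\lambda_l(x)=\int_0^\infty\frac{dz}{\sqrt z}\,f_l'(z)\,e^{-x^2/2z}.\tag{21}
$$
Poisson's integral for $I_\nu$ gives
$$
f_l(z)=\frac1{\sqrt{2\pi}\,l!}\int_0^{2z}du\,u^l\Big(1-\frac u{2z}\Big)^le^{-u},
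$$
which increases with $z$. So $\lambda_l$ is a positive superposition of Gaussians in $\zeta$. Since $\lambda_l\le\lambda_l(0)=1/(2l+1)$, the same holds for $-\ln(1-\lambda_l^2)=\sum_j\lambda_l^{2j}/j$.

By Poisson summation, each Gaussian contributes to the free energy a positive multiple of
$$
-T\sum_me^{-s\zeta_m^2}=-\frac1{\sqrt{4\pi s}}\sum_{j=-\infty}^\infty e^{-j^2/4sT^2}.
$$
This decreases strictly with $T$. Therefore $S_{\rm self}>0$ for all $T>0$.

## 5 Sphere and plate

We set $a=1$ and write
$$
h=Z/a>1,\qquad t=2\pi aT,\qquad y=ht,\qquad x=\omega a,\qquad R=h+1 .
$$
We prove that $S>0$ in two regions: (i) $t\le0.1$ and $y\le3.5$; (ii) $h\ge35$ and $y\ge3.5$. Together they cover both cases of A.

### 5.1 Static couplings

In region (i) we keep all the loop currents. These are the TE multipoles $(l,m)$, normalized so that $\Lambda_0=1$ in the absence of the plate. We also keep the electric dipole currents $\mathbf P=\frac3{8\pi}(\mathbf p-\hat{\mathbf r}\,\hat{\mathbf r}\cdot\mathbf p)$, for which
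$$
U=\Big(1-\frac1{4h^3}\Big)p_z^2+\Big(1-\frac1{8h^3}\Big)p_\perp^2 .
$$

On $L$ we have $\Lambda_0=1-K^{(m)}$. The translation formula for solid harmonics gives [15]
$$
K^{(m)}_{ll'}=\frac{\sqrt{q_lq_{l'}}\,(l+l')!\,(2h)^{-l-l'-1}}{\sqrt{(l+m)!(l-m)!(l'+m)!(l'-m)!}},\qquad q_l=\frac l{l+1}.\tag{22}
$$
The $h$ dependence factors out as $h^{-l-1/2}h^{-l'-1/2}$, so it suffices to bound this matrix at $h=1$.

Let $N_{ll'}=\binom{l+l'}l2^{-l-l'-1}$. At $h=1$ the entries are at most $\sqrt{q_lq_{l'}}N_{ll'}$, and for $|m|=1$ they equal $q_lq_{l'}N_{ll'}$. The negative binomial series gives
$$
\sum_{l'\ge1}N_{ll'}q_{l'}=\kappa_l\equiv1-\frac{1-2^{-l}}l .
$$

By the Schur test, a symmetric matrix with nonnegative entries obeys $K\le\mathrm{diag}[(Kv)_l/v_l]$ for any positive vector $v$. For $|m|\ne1$, the choice $v_l=\sqrt{q_l}$ gives $K^{(m)}\le\mathrm{diag}(\kappa_l)$.

For $|m|=1$ we take $v_1=3$ and $v_l=1$ otherwise, so that $(Kv)_l=q_l\kappa_l+l\,2^{-l-2}$. The $l=1$ entry of the bound is $1/8$. The others are at most $\kappa_l$, because $l(l+1)2^{-l-2}\le3/8<\kappa_l$.

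Restoring $h$, we have $\Lambda_0\ge D$ on $L$, with $D$ diagonal:
$$
D_{10}=1-\frac1{2h^3},\qquad D_{1,\pm1}=1-\frac1{8h^3},\qquad D_{lm}=\frac3{4l}\quad(l\ge2).\tag{23}
$$
This bound does not degenerate as the gap closes.

The dipole $\mathbf P$ couples to the loops only through its image, whose magnetic field is that of a point current element. On the sphere, this field has radial component $p_\perp\sum_l(2h)^{-l-1}P_l^1(\cos\theta)\sin\varphi$, for a suitable choice of angles. Its squared coupling to the normalized multipole $l$ is
$$
\frac1{4\pi}\Big(\frac1l+\frac1{l+1}\Big)\oint B_{r,l}^2=\tfrac12\,p_\perp^2(2h)^{-2l-2}.
$$
Since $D_{l1}\ge3/(4l)$, it follows that for $\mathbf J\in L$
$$
\Lambda_0[\mathbf P,\mathbf J]^2\le p_\perp^2D[\mathbf J]\sum_{l\ge1}\frac{2l}3(2h)^{-2l-2}\le\frac{2}{27h^4}\,p_\perp^2D[\mathbf J].
$$
Hence $2x^2|\Lambda_0[\mathbf P,\mathbf J]|\le p_\perp^2/(8h^3)+\frac{16}{27}x^4D[\mathbf J]$. Dropping the term $-x^2\Lambda_0[\mathbf P]\le0$, we arrive at
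$$
U-x^2\Lambda_0\le G_E-\Big(1-\frac{16}{27}x^2\Big)G_M ,\tag{24}
$$
where $G_E=(1-1/4h^3)p_z^2+p_\perp^2$ and $G_M=x^2D$.

### 5.2 The phase

Let $\bar\tau_E=\mathrm{Tr}\,G_E^{-1}Y$ and $\bar\tau_M=\mathrm{Tr}\,G_M^{-1}Y$. The plate multiplies the radiation of a vertical or horizontal electric dipole by, respectively,
$$
\rho_z=\frac32\int_0^1d\mu\,(1-\mu^2)(1+\cos2hx\mu),\qquad
\rho_x=\frac34\int_0^1d\mu\,(1+\mu^2)(1-\cos2hx\mu).
$$
For magnetic dipoles the factors are $2-\rho_z$ and $2-\rho_x$. For any current the factor lies between 0 and 2. We note that $2-\rho_z\le\frac25h^2x^2$ and that
$$
\rho_z+2\rho_x=2+g,\qquad g=3\int_0^1d\mu\,\mu^2(1-\cos2hx\mu)\in[0,2].
$$

The form factor of $\mathbf P$ is $f=\frac32(j_0-j_1/x)$. It is an average of cosines, and obeys $1-\frac25x^2\le f^2\le1$. Thus
$$
\bar\tau_E=\frac23x^3f^2\Big[2+g+\frac{\rho_z}{4h^3-1}\Big]\le\frac{28}9x^3 .\tag{25}
$$

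A TE multipole in free space has $Y_{jj}/x^2=(2l+1)xj_l^2(x)$, which is at most $x^3/3$ for $l=1$. The terms with $l\ge2$ therefore contribute at most $\frac83x\sum_{l\ge2}l(2l+1)^2j_l^2$ to $\bar\tau_M$. The addition theorem gives the sum rules
$$
\sum_l(2l+1)l(l+1)j_l^2=\tfrac23x^2,\qquad\sum_l(2l+1)(l-1)l(l+1)(l+2)j_l^2=\tfrac8{15}x^4 .
$$
Comparing term by term, we obtain
$$
\bar\tau_M\le\frac{x^3}3\Big[4-g+\frac{2-\rho_z}{2h^3-1}+\frac4{8h^3-1}\Big]+\min\Big\{\frac{16}{27}x^5,\ \frac{32}9x^3\Big\}.\tag{26}
$$
In particular, $\bar\tau_M\le1.524x^3+0.726x^5$ and $\bar\tau_M\le5.75x^3$.

Now subtract Eq. (26) from Eq. (25), using $(4h^3-1)^{-1}-(8h^3-1)^{-1}\ge1/(8h^3)$. The form factor, the terms in $2-\rho_z$, and the higher multipoles cost at most $\frac{56}{45}x^5$, $\frac29x^5$, and $\frac{16}{27}x^5$, respectively. Therefore
$$
\bar\tau_E-\bar\tau_M\ge x^3\Big(g+\frac1{6h^3}\Big)-2.1x^5 .\tag{27}
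$$
The term $g$ is the dipole result of Refs. [1,5]. The term $1/(6h^3)$ comes from multiple scattering, and it survives the cancellation at small $ZT$.

Suppose first that $wx^3\le1/8$, so that $x^2<0.216$. The matrix $\Delta$ is block diagonal in $|m|$ and in the parity under a vertical reflection. For $k\le x$, each block contributes at most $\frac{16}9k^3$ to $\bar\tau_E(k)+\bar\tau_M(k)$. For the block containing $p_z$ this follows from $\rho_z\le2$, and each other block gives at most $\frac43k^3+\frac{16}{27}k^5$.

Bounding the norm of each block by its trace and using Eq. (13), we find
$$
x^2\Delta\le\epsilon\,(G_E+G_M),\qquad\epsilon=\frac{32}{9\pi}wx^3<1.14\,wx^3 .
$$
By Eqs. (12) and (24), we may take $X'=(1+\epsilon)G_E-(1-\delta)G_M$, with $\delta=\epsilon+\frac{16}{27}x^2$. Here $(1-\delta)^{-1}<1.38$ and $\bar\tau_M<1.69x^3$. Equation (9) then gives
$$
\pi\xi\ge\bar\tau_E-\bar\tau_M-\epsilon\bar\tau_E-1.38\,\delta\,\bar\tau_M-\tfrac14\bar\tau_E^2
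\ge\bar\tau_E-\bar\tau_M-1.4x^5-9wx^6 .
$$

If instead $wx^3>1/8$, we use Eq. (14) with $b\le5.75$, together with $\bar\tau_E\le2.5wx^3$:
$$
\pi\xi\ge\bar\tau_E-\bar\tau_M-14wx^3\ge\bar\tau_E-\bar\tau_M-900w^3x^9 .
$$
Combining the two cases with Eq. (27), we have at all frequencies and separations
$$
\pi\xi\ge x^3\Big[g+\frac1{6h^3}-3.5x^2-9wx^3-900w^3x^6\Big].\tag{28}
$$

### 5.3 Thermal average

Let $\langle\cdot\rangle$ denote the average with weight $x^3\partial_Tn$. Then $30S/t^3$ is at least the average of the bracket in Eq. (28). From Eq. (7),
$$
\langle x^2\rangle=\tfrac57t^2,\quad\langle x^3\rangle<0.79t^3,\quad\langle x^4\rangle=t^4,\quad\langle x^6\rangle<2.28t^6,\quad\langle x^9\rangle<15.8t^9 .
$$
Minkowski's inequality gives $\langle w^3x^6\rangle^{1/3}\le\frac54\langle x^6\rangle^{1/3}+\frac R3\langle x^9\rangle^{1/3}$.

The weight is proportional to $\sum_jjx^4e^{-jx/T}$, and the $j=1$ term carries a fraction $1/\zeta(4)$ of the total. Since $g\ge0$, we may keep only that term in $\langle g\rangle$. For it, with $z=y\mu/\pi$, the average of $\cos2hx\mu$ is
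$$
\frac{1-10z^2+5z^4}{(1+z^2)^5}\le\frac1{1+15z^2}.
$$
This inequality is equivalent to $155-65z^2+5z^4+z^6\ge0$, which follows from $z^6\ge27z^2-54$ and $5z^4\ge40z^2-80$. With $Q=15y^2/\pi^2$, we then have
$$
\langle g\rangle\ge\frac3{\zeta(4)}\int_0^1d\mu\,\frac{Q\mu^4}{1+Q}\ge\frac{0.84y^2}{1+1.52y^2}.
$$

For $t\le0.1$ we have $Rt\le y+0.1$, and the result is
$$
\frac{30S}{t^3}\ge\frac{0.84y^2}{1+1.52y^2}+\frac1{6h^3}-t^2\big[3.42+0.3y+0.09(1.73+0.84y)^3\big].\tag{29}
$$
The right side is positive throughout region (i):

- For $y\le0.4$, the positive terms are at least $t^2(0.675h^2+50/3h^3)>4.7t^2$, by the inequality of arithmetic and geometric means. The bracket is below $4.4$.
- For $0.4\le y\le1$, the first term exceeds $0.10$, and the subtracted term is below $0.06$.
- For $1\le y\le3.5$, the first term exceeds $0.33$, and the subtracted term is below $0.14$.

### 5.4 Large separations

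In region (ii) we show that the interaction entropy is itself positive. By Sec. 4, this is enough. With $H(\zeta)=-\ln\det[1-K(\zeta)]$,
$$
S_{\rm int}=\tfrac12H(0)+\sum_{m\ge1}\big(H+a\partial_aH+Z\partial_ZH\big)(\zeta_m),\tag{30}
$$
because $H$ depends only on $\zeta a$ and $\zeta Z$.

Put $u=2\zeta Z$. The symmetrized round-trip operator has the form [16]
$$K=\int_1^\infty d\mu\,e^{-u\mu}\,\mathcal T^{1/2}W(\mu)\,\mathcal T^{1/2}.$$
Here $W(\mu)\ge0$ depends only on $\mu$, and $\mathcal T$ is diagonal, with entries $s_l/e_l$ and $-s_l'/e_l'$ evaluated at $\zeta a$. These entries increase with $a$, so $\partial_aH\ge0$. Also $H\ge0$, and
$$
-Z\partial_ZH\le\frac{-Z\partial_Z\mathrm{Tr}K}{1-\mathrm{Tr}K}.
$$

In the plane-wave basis, $\mathrm{Tr}K$ is an integral over the difference of the two Mie amplitudes [16]. For a perfect conductor, the Wronskian of $s_l$ and $e_l$ reduces it to
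$$
\mathrm{Tr}K=\sum_{l\ge1}\frac{2l+1}{-e_le_l'}\int_1^\infty d\mu\,e^{-u\mu}\,\mu^2P^{(0,2)}_{l-1}(2\mu^2-1).\tag{31}
$$
The $l=1$ term gives $H(0)\ge3/(4h^3)$.

The polynomial in Eq. (31) has all its zeros in $0\le\mu^2<1$. It is therefore bounded by its leading term, $\binom{2l}{l-1}\mu^{2l}$. Furthermore, $-e_le_l'\ge l[(2l-1)!!]^2\zeta^{-2l-1}e^{-2\zeta}$. With $s=u\mu$ and $\eta=1-2/h$, it follows that
$$
\mathrm{Tr}K\le e^{u/h}\int_u^\infty ds\,e^{-s}\sum_{l\ge1}\frac{2l+1}{2l+2}\,\frac{s^{2l}}{(2l)!\,h^{2l+1}}
\le\frac3{8h^3}\int_u^\infty ds\,s^2e^{-\eta s}.
$$
Applying $-Z\partial_Z$ to Eq. (31) inserts one more factor of $s$, and the same estimates apply.

For $h\ge35$ we have $\mathrm{Tr}K<10^{-4}$ and $\eta^{-4}<1.27$. Since $u_m=2my$, we also have $\eta u_m\ge6.6m$. Equation (30) therefore gives
$$
S_{\rm int}\ge\frac3{8h^3}\Big[1-1.28\sum_{m\ge1}\Gamma(4,6.6m)\Big]>0,\tag{32}
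$$
because $\Gamma(4,z)=(z^3+3z^2+6z+6)e^{-z}$ and the sum is less than $0.64$. This completes the proof of A.

## 6 Do self-entropies always compensate?

They do not. An isolated perfectly conducting ellipsoid, with depolarization factors $\nu_x+\nu_y+\nu_z=1$, has the polarizabilities [17]
$$
\alpha_{ii}=\frac V{4\pi\nu_i},\qquad\beta_{ii}=-\frac V{4\pi(1-\nu_i)} .
$$
The plate changes these by $O(Z^{-3})$. If the ellipsoid is not a sphere and its shortest axis lies along $z$, then $\nu_z>1/3$. Since $(1-\nu_x)^{-1}+(1-\nu_y)^{-1}\ge4/(1+\nu_z)$, we have
$$
\mathcal P\le\frac V{2\pi}\,\frac{1-3\nu_z}{\nu_z(1+\nu_z)}+O(Z^{-3}).\tag{33}
$$
This is negative for large $Z$. By Eq. (18), the exact total entropy is then negative at low temperature, which proves D.

The self-entropy of the same ellipsoid is positive at low temperature, by Eq. (2). Unlike in the examples of Refs. [8,9], it is therefore the interaction that makes the total negative. There is no conflict with Eq. (2), since the plate is infinite.

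If we average over the orientation of a distant body, $\mathcal P$ tends to $\frac23(\mathrm{Tr}\,\boldsymbol\alpha+2\,\mathrm{Tr}\,\boldsymbol\beta)$, which is nonnegative by Eq. (19). Every perfect conductor thus meets the criterion of Ref. [5] on average, although particular orientations may violate it.

Table 1 collects the results.

**Table 1.** Sign of the total entropy of perfect conductors, to all orders.

| Configuration | Total entropy |
|---|---|
| Single sphere | $S>0$ for all $T$ |
| Sphere and plate, $2\pi aT\le1/10$ | $S>0$ for all $Z>a$ |
| Sphere and plate, $Z\ge35a$ | $S>0$ for all $T$ |
| Any bodies, no plate | $S>0$ for $T^2<V/(80\pi^3R^5)$ |
| Distant nonspherical ellipsoid, shortest axis normal to plate | $S<0$ at low $T$ |

## 7 Conclusions

The marginal cancellation found in Ref. [1] is resolved in favor of positive entropy. For a perfectly conducting nanosphere the total is positive down to contact, and multiple scattering supplies the margin at small $ZT$. Finite collections of perfect conductors obey the shape-independent bound (2).

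The general hypothesis that self-entropies compensate negative interaction entropies is false, even for perfect conductors. An arbitrarily small ellipsoidal deformation of the sphere violates it at sufficiently large distance and low temperature. This does not contradict thermodynamics, because $S$ is measured relative to the blackbody entropy of empty space [9]. By Eq. (18), the corresponding contribution to the specific heat is negative as well.

We have not established the sign for a sphere and plate in the remaining region, where both $2\pi aT>1/10$ and $Z<35a$. There, Eq. (30) and Sec. 4 give positivity at each fixed separation once $T$ is high enough. The constants $1/10$ and $35$ reflect our estimates, and we expect the total entropy to be positive throughout.

## References

[1] K. A. Milton, Y. Li, P. Kalauni, P. Parashar, R. Guérout, G.-L. Ingold, A. Lambrecht, and S. Reynaud, Fortschr. Phys. **65**, 1600047 (2017), arXiv:1605.01073.

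[2] V. B. Bezerra, G. L. Klimchitskaya, V. M. Mostepanenko, and C. Romero, Phys. Rev. A **78**, 042901 (2008).

[3] A. Canaguier-Durand, P. A. Maia Neto, A. Lambrecht, and S. Reynaud, Phys. Rev. Lett. **104**, 040403 (2010).

[4] G.-L. Ingold et al., Phys. Rev. E **91**, 033203 (2015); S. Umrath, M. Hartmann, G.-L. Ingold, and P. A. Maia Neto, Phys. Rev. E **92**, 042125 (2015).

[5] Y. Li, K. A. Milton, P. Kalauni, and P. Parashar, Phys. Rev. D **94**, 085010 (2016).

[6] R. Balian and B. Duplantier, Ann. Phys. (N.Y.) **112**, 165 (1978).

[7] M. Bordag and I. Pirozhenko, Phys. Rev. D **81**, 085023 (2010).

[8] K. A. Milton, P. Kalauni, P. Parashar, and Y. Li, arXiv:1707.09840; M. Bordag and K. Kirsten, arXiv:1805.11241; Y. Li, K. A. Milton, P. Parashar, and L. Hong, arXiv:2102.00241.

[9] Y. Li, K. A. Milton, P. Parashar, G. Kennedy, N. Pourtolami, and X. Guo, arXiv:2204.11336.

[10] M. T. H. Reid, A. W. Rodriguez, J. White, and S. G. Johnson, Phys. Rev. Lett. **103**, 040401 (2009).

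[11] M. Sh. Birman and D. R. Yafaev, St. Petersburg Math. J. **4**, 833 (1993). The eigenvalue problem behind Eq. (8) is that of characteristic modes: R. F. Harrington and J. R. Mautz, IEEE Trans. Antennas Propag. **19**, 622 (1971).

[12] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954), Ch. 11.

[13] M. Schiffer, C. R. Acad. Sci. Paris **244**, 3118 (1957); L. E. Payne, SIAM Rev. **9**, 453 (1967).

[14] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 6.653.

[15] A. Canaguier-Durand, G.-L. Ingold, M.-T. Jaekel, A. Lambrecht, P. A. Maia Neto, and S. Reynaud, Phys. Rev. A **85**, 052501 (2012).

[16] M. Hartmann, G.-L. Ingold, and P. A. Maia Neto, arXiv:1803.05791; B. Spreng, M. Hartmann, V. Henning, P. A. Maia Neto, and G.-L. Ingold, arXiv:1803.02254.

[17] L. D. Landau and E. M. Lifshitz, *Electrodynamics of Continuous Media* (Pergamon, Oxford, 1960).
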